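\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the mass-radius spiral for the\\
       King and Woolley-Dickens models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The King and Woolley-Dickens models are one-parameter families of
spherically symmetric steady states of the Vlasov-Poisson system.
Ramming and Rein showed that their mass-radius curves end in a spiral.
We give a short and self-contained proof of this theorem, and we show that
the relative error in their formula tends to zero. The proof
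uses one explicit Lyapunov function and the linear equation satisfied
by the difference of two steady states.
\end{abstract}

\section{Introduction}

A galaxy or globular cluster in equilibrium is modeled by a solution of the
stationary Vlasov-Poisson system
\begin{gather}
v\cdot\nabla_x f-\nabla U\cdot\nabla_v f=0, \label{vlasov}\\
\Delta U=4\pi\rho,\qquad \lim_{|x|\to\infty}U(x)=0,\qquad
\rho(x)=\int f(x,v)\,dv, \label{poisson}
\end{gather}
where $x,v\in\R^3$, $f\ge0$ is the phase space density of the stars, and $U$
is their gravitational potential; see \cite{BT} for the astrophysical
background. Functions of the particle energy $E=\frac12|v|^2+U(x)$ solve
\eqref{vlasov}. Two classical choices are
\begin{equation}\label{ansatz}
f=\phi(E_0-E),\qquad
\phi(\eta)=\begin{cases} e^\eta-a, & \eta>0,\\ 0, & \eta\le 0,\end{cases}
\end{equation}
with a cut-off energy $E_0$ and with $a=0$, the Woolley-Dickens model, or
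$a=1$, the King model. In spherical symmetry \eqref{poisson} then
becomes an ordinary differential equation for $y=E_0-U$. Every central value
$y(0)=\gamma>0$ gives a steady state with finite radius $R(\gamma)$ and
finite mass $M(\gamma)$.

{\sc Ramming} and {\sc Rein} \cite{RR17} proved that the curve
$(R,M)(\gamma)$ spirals into a point $(R_c,M_c)$ as $\gamma\to\infty$, and
they determined the rates at which it contracts and rotates. Their argument
builds on the work of {\sc Makino} \cite{Mak} on relativistic stars and uses
the inverse pressure as the independent variable. It consists of a phase plane
analysis of a limiting system, a Schauder fixed point argument at the center
of the steady state, where these variables are singular, and a linearization
theorem for non-autonomous systems, whose proof takes further fixed point
constructions. The aim of this note is a proof which needs none of these steps.

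Mass-radius spirals are also known for other Newtonian models.
{\sc Heinzle} and {\sc Uggla} \cite[Thm.~6.4]{HU} obtain them by dynamical
systems methods for fluids whose polytropic index has a finite limit greater
than $5$ at high pressure; for \eqref{ansatz} this limit is infinite.
{\sc Lam} \cite{Lam} treats liquid Lane-Emden stars, which are all obtained
from one profile by scaling and truncation; the ansatz \eqref{ansatz}
has no such symmetry. Closely related is the oscillation of bifurcation curves
about a singular solution in supercritical elliptic problems, see
{\sc Joseph} and {\sc Lundgren} \cite{JL} and, for perturbed
exponential nonlinearities, {\sc Miyamoto} \cite{Miy}. From that
literature we borrow the use of Emden's logarithmic variables \cite{Cha} and
the idea of comparing a solution with a scale invariant profile near the center
and with a singular solution away from it, cf.\ \cite{BN,MP,BFPS}.

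The simplification comes from the way this comparison is made. In Emden's
variables the steady states solve the equation of a damped oscillator with a
forcing term, and the difference of two solutions solves a \emph{linear}
system. A Lyapunov function shows that the matrix of this system differs from
a constant matrix $A$ by a term whose integral is bounded independently of
$\gamma$. Hence the steady states form a Cauchy family as $\gamma\to\infty$,
and their limit provides the center of the spiral. Moreover, the deviation
from this limit is given by an exact product formula in which every factor
converges, except for one factor $e^{\gamma A/2}$. This factor is the spiral.

The theorem is stated in Section~\ref{sec:result}. In Section~\ref{sec:emden}
we change variables and deduce the theorem from an asymptotic formula at a
fixed radius, which is proved in Section~\ref{sec:proof}. We rely only on
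textbook facts about ordinary differential equations and integration.

\section{The main result}\label{sec:result}

Let $a\in\{0,1\}$ be fixed. Under the ansatz \eqref{ansatz} the density and
the pressure equal $g(y)$ and $h(y)$, where
\begin{equation}\label{gh}
g(y):=2^{5/2}\pi\int_0^y\phi(\eta)(y-\eta)^{1/2}d\eta,\qquad
h(y):=\frac{2^{7/2}\pi}{3}\int_0^y\phi(\eta)(y-\eta)^{3/2}d\eta
\end{equation}
for $y>0$, and $g(y)=h(y)=0$ for $y\le0$. With $r=|x|$ the Poisson equation
reads
\begin{equation}\label{yeq}
(r^2y')'=-4\pi r^2g(y),\qquad r>0.
\end{equation}
For $\gamma>0$ let $y_\gamma$ be the solution with $y_\gamma(0)=\gamma$ and
$y_\gamma'(0)=0$. It exists on $[0,\infty[$, it is unique, and it has exactly
one zero; these known facts \cite{RR13} are recovered in
Section~\ref{ssec:core} and Lemma~\ref{radius}. The zero is the radius
$R(\gamma)$ of the steady state, and its mass is
\[
M(\gamma):=4\pi\int_0^{R(\gamma)}r^2g(y_\gamma(r))\,dr
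=-R(\gamma)^2\,y_\gamma'(R(\gamma)).
\]
As in \cite{RR17} we denote the inverse central pressure and the plane
rotations by
\[
\epsilon_\gamma:=\frac1{h(\gamma)},\qquad
\Psi(\sigma):=\begin{pmatrix}\cos\sigma&-\sin\sigma\\
\sin\sigma&\cos\sigma\end{pmatrix}.
\]

\begin{theorem}\label{main}
For the Woolley-Dickens model and for the King model there are numbers
$\bar\gamma,R_c,M_c>0$, a vector $\tilde\theta\in\R^2\setminus\{0\}$, a matrix
$\Theta\in\mathrm{GL}(2,\R)$, and a continuous function
$\theta\colon\,]\bar\gamma,\infty[\,\to\R^2$ such that
\begin{equation}\label{spiral}
\begin{pmatrix}R\\M\end{pmatrix}(\gamma)
=\begin{pmatrix}R_c\\M_c\end{pmatrix}
+\epsilon_\gamma^{1/4}\,\Theta\,
\Psi\Bigl(\frac{\sqrt7}{4}\ln\epsilon_\gamma\Bigr)
\bigl(\tilde\theta+\theta(\gamma)\bigr)
\end{equation}
and $|\theta(\gamma)|<|\tilde\theta|/10$ for all $\gamma>\bar\gamma$.
Moreover, $\theta(\gamma)\to0$ as $\gamma\to\infty$.
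\end{theorem}

This is \cite[Thm.~2.1]{RR17}, with the last assertion added. In what follows
$|\cdot|$ is the Euclidean norm or the induced matrix norm, and $C$ and $c$ are
positive constants which may change from line to line but never depend
on $\gamma$.

\section{The steady states as orbits of a damped oscillator}\label{sec:emden}

We put $n:=a+3/2$ and substitute $s=y-\eta$ in \eqref{gh}. After an
integration by parts in the case $a=1$ we obtain
\[
g(y)=(2\pi)^{3/2}e^yP(y),\qquad
P(y):=\frac1{\Gamma(n)}\int_0^{\max\{y,0\}}e^{-s}s^{n-1}ds.
\]
Thus $P\in C^1(\R)$,
\begin{equation}\label{Pest}
0\le P\le1,\qquad |1-P(y)|+|P'(y)|\le Ce^{-y/2}\quad\text{for all }y\in\R,
\end{equation}
and $g(y)\ge c\,y^n$ for $y\ge0$. Since $h'=g$, l'H\^opital's rule gives
$e^{-y}h(y)\to(2\pi)^{3/2}$ as $y\to\infty$, that is,
\begin{equation}\label{epsgamma}
\gamma=-\ln\epsilon_\gamma-\tfrac32\ln(2\pi)+o(1),\qquad\gamma\to\infty.
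\end{equation}

We will need to know that the radius is finite also for a solution which is
singular at the origin. The idea of the following argument is taken from
\cite{RR13}.

\begin{lemma}\label{radius}
Let $y$ solve \eqref{yeq} on $]0,\infty[$, with $y>0$ and $y'<0$ for all small
$r>0$. Then $y$ is strictly decreasing and has a zero $R$. With
$M:=-R^2y'(R)>0$,
\begin{equation}\label{vacuum}
y(r)=\frac Mr-\frac MR,\qquad r\ge R.
\end{equation}
\end{lemma}

\begin{proof}
The function $m:=-r^2y'$ is non-decreasing, hence positive, so that $y$ is
strictly decreasing. Suppose that $y>0$ everywhere. Then
$y(r)\ge\int_r^\infty m(s)s^{-2}ds\ge m(r)/r$, and therefore
$m'=4\pi r^2g(y)\ge c\,r^{2-n}m^n$. Since $1<n\le3$, this leads to the
contradiction
\[
\frac{m(1)^{1-n}}{n-1}\ge\int_1^\infty\frac{m'}{m^n}\,dr
\ge c\int_1^\infty r^{2-n}dr=\infty.
\]
Beyond the zero $R$ we have $g(y)=0$ and $m=M$, which gives \eqref{vacuum}.
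\end{proof}

Let $\kappa:=(2\pi)^{5/4}$, so that $4\pi g(y)=2\kappa^2e^yP(y)$. In the
variables
\[
t:=\ln(\kappa r),\qquad u:=y+2t,
\]
with a dot denoting $d/dt$, equation \eqref{yeq} becomes
\begin{equation}\label{ueq}
\ddot u+\dot u+2(e^u-1)=q(t,u):=2e^u\bigl(1-P(u-2t)\bigr).
\end{equation}
By \eqref{Pest},
\begin{equation}\label{qest}
|q(t,u)|+|\partial_uq(t,u)|\le Ce^{t+u/2},\qquad t,u\in\R.
\end{equation}
Let $\nu:=\sqrt7/2$. For the vector $w:=(\nu u,\ \dot u+u/2)$ equation
\eqref{ueq} is equivalent to
\begin{equation}\label{weq}
\dot w=Aw+\begin{pmatrix}0\\N(t,u)\end{pmatrix},\qquad
A:=\begin{pmatrix}-1/2&\nu\\-\nu&-1/2\end{pmatrix},
\end{equation}
where $N(t,u):=q(t,u)-2(e^u-1-u)$. We note that
\begin{equation}\label{expA}
e^{tA}=e^{-t/2}\,\Psi(-\nu t).
\end{equation}
Functions $y$, $u$, $w$ with the same subscript always correspond to each
other under these transformations.

\begin{proposition}\label{prop}
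For every $t\in\R$ the vector $w_\gamma(t)$ depends continuously on $\gamma$.
There is a solution $w_*$ of \eqref{weq} on $\R$, with $w_*(t)\to0$ as
$t\to-\infty$, which has the following property. For every $T\ge0$ there are
$B\in\mathrm{GL}(2,\R)$ and $\xi\in\R^2\setminus\{0\}$ such that
\begin{equation}\label{asym}
w_\gamma(T)=w_*(T)+B\,e^{\gamma A/2}\xi+o(e^{-\gamma/4}),\qquad
\gamma\to\infty.
\end{equation}
\end{proposition}

The theorem follows from this, because mass and radius can be read off
at any point of the vacuum region.

\begin{proof}[Proof of Theorem~\ref{main}]
As $r\to0$ we have $y_*=u_*-2t\to\infty$ and $ry_*'=\dot u_*-2\to-2$. So
Lemma~\ref{radius} applies to $y_*$, and we define $R_c,M_c>0$ as the
numbers it provides. We fix $T\ge0$ such that $r_1:=e^T/\kappa>R_c$. Then
$y_*(r_1)<0$, and by \eqref{asym} also $y_\gamma(r_1)<0$ for large $\gamma$.
By \eqref{vacuum} each of these solutions satisfies
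\[
(y,y')(r_1)=\Bigl(\frac M{r_1}-\frac MR,\ -\frac M{r_1^2}\Bigr)
\]
with its own values of $R$ and $M$. As a function of $(R,M)$ the right hand
side is a diffeomorphism of $]0,r_1[\,\times\,]0,\infty[$ onto
$]-\infty,0[^2$, and $w(T)$ is an invertible affine function of
$(y,y')(r_1)$. Hence there is a diffeomorphism $F$, defined near $w_*(T)$,
such that $(R_c,M_c)=F(w_*(T))$ and $(R,M)(\gamma)=F(w_\gamma(T))$ for large
$\gamma$. With the regular matrix $\Theta:=DF(w_*(T))\,B$ it follows from
\eqref{asym} and $|e^{\gamma A/2}|=e^{-\gamma/4}$ that
\[
\begin{pmatrix}R\\M\end{pmatrix}(\gamma)-\begin{pmatrix}R_c\\M_c\end{pmatrix}
=\Theta\,e^{\gamma A/2}\xi+o(e^{-\gamma/4}).
\]
By \eqref{epsgamma} and \eqref{expA}, $e^{-\gamma/4}=O(\epsilon_\gamma^{1/4})$
and
\[
e^{\gamma A/2}\xi
=\epsilon_\gamma^{1/4}\,\Psi\Bigl(\frac{\sqrt7}4\ln\epsilon_\gamma\Bigr)
\bigl(\tilde\theta+o(1)\bigr),\qquad
\tilde\theta:=e^{-\frac34\ln(2\pi)A}\xi\ne0.
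\]
So if we define $\theta(\gamma)$ by \eqref{spiral}, then $\theta(\gamma)\to0$
as $\gamma\to\infty$. For large $\gamma$ this function is continuous, since
$\epsilon_\gamma$ and $F(w_\gamma(T))$ are. It remains to choose $\bar\gamma$
sufficiently large.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:proof}

We fix an arbitrary $T\ge0$, on which constants may now depend, and we follow
the solution $w_\gamma$ from the time $t=-\gamma/2$, which marks the edge of
the core of the steady state, up to the time $T$.

\subsection{The core}\label{ssec:core}

In terms of $Y_\gamma(s):=y_\gamma(e^{-\gamma/2}s/\kappa)-\gamma$ the initial
value problem for \eqref{yeq} is equivalent to the Volterra equation
\begin{equation}\label{volterra}
Y_\gamma(s)=-\int_0^s\sigma\Bigl(1-\frac\sigma s\Bigr)
\varphi_\gamma(Y_\gamma(\sigma))\,d\sigma,\qquad
\varphi_\gamma(Y):=2e^YP(\gamma+Y).
\end{equation}
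We also admit $\gamma=\infty$, with $\varphi_\infty(Y):=2e^Y$; this is the
isothermal sphere. Solutions of \eqref{volterra} are non-positive, and
for $Y\le0$ and $\gamma,\gamma'\in\,]0,\infty]$ the estimates \eqref{Pest} give
\[
0\le\varphi_\gamma\le2,\qquad|\varphi_\gamma'|\le C,\qquad
|\varphi_\gamma-\varphi_{\gamma'}|\le C\,|e^{-\gamma/2}-e^{-\gamma'/2}|.
\]
By Picard iteration \eqref{volterra} has a unique solution on $[0,\infty[$.
By Gronwall's lemma this solution and its derivative
\[
Y_\gamma'(s)=-\frac1{s^2}\int_0^s\sigma^2
\varphi_\gamma(Y_\gamma(\sigma))\,d\sigma
\]
depend continuously on $\gamma\in\,]0,\infty]$, locally uniformly in $s$.
Since
\[
u_\gamma(\tau-\gamma/2)=Y_\gamma(e^\tau)+2\tau,\qquad\tau\in\R,
\]
the vector $w_\gamma(t)$ is continuous in $\gamma$, and for every $\tau$,
\begin{equation}\label{innerlimit}
w_\gamma(\tau-\gamma/2)\to w_{\iso}(\tau)\quad\text{as }\gamma\to\infty,
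\qquad\text{where }u_{\iso}(\tau):=Y_\infty(e^\tau)+2\tau.
\end{equation}
Finally, $0\le\varphi_\gamma\le2$ implies $|Y_\gamma(1)|\le1/3$ and
$|Y_\gamma'(1)|\le2/3$. In particular $\dot u_{\iso}(0)\ge4/3$, and we have
\begin{equation}\label{start}
|w_\gamma(-\gamma/2)|\le C,\qquad w_{\iso}(0)\ne0.
\end{equation}

\subsection{An a priori estimate}

\begin{lemma}\label{apriori}
There are $C,\delta>0$ such that for all $\gamma>0$ and
$-\gamma/2\le t\le T$,
\[
|w_\gamma(t)|\le C\beta_\gamma(t),\qquad\text{where }
\beta_\gamma(t):=e^{-\delta(t+\gamma/2)}+e^{t/2}.
\]
\end{lemma}

\begin{proof}
We write $u=u_\gamma$ and use a standard type of Lyapunov function for damped
oscillators,
\[
L:=\tfrac12\dot u^2+\tfrac12(\dot u+u)^2+4(e^u-1-u).
\]
By \eqref{ueq},
\[
\dot L=-\dot u^2-2u(e^u-1)+(2\dot u+u)\,q(t,u).
\]
Both $|u|$ and $|2\dot u+u|$ are at most $|\dot u|+|\dot u+u|\le2\sqrt L$, and
$e^u\le1+u+L/4\le(1+\sqrt L)^2$. Hence \eqref{qest} yields
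\begin{equation}\label{Lineq}
\dot L\le-\dot u^2-2u(e^u-1)+Ce^t(1+L).
\end{equation}
We use this inequality twice. First, $u(e^u-1)\ge0$, so that
$\frac d{dt}\ln(1+L)\le Ce^t$. Together with \eqref{start} this shows that
$L\le C$, and thus $|u|\le C$, on $[-\gamma/2,T]$. For $u$ in this bounded
range, $u(e^u-1)\ge c\,u^2$ and $e^u-1-u\le Cu^2$. Therefore \eqref{Lineq}
improves to $\dot L\le-2\delta L+Ce^t$, with some $\delta>0$ which is
independent of $\gamma$. By integration,
\[
L(t)\le Ce^{-2\delta(t+\gamma/2)}+Ce^t,
\]
and the assertion follows, since $|w_\gamma|^2\le CL$.
\end{proof}

\subsection{A lemma on linear systems}

The next lemma is an elementary case of the classical theory of linear
systems with integrable perturbations, cf.\ \cite[Ch.~3]{CL}. Let
$J:=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$.

\begin{lemma}\label{linear}
There is a continuous map $S\colon L^1(\R)\to\R^{2\times2}$ with
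$|S[b]|\le e^{\|b\|_1}$ and $\det S[b]=1$ such that the following holds. If $b$
is continuous on $[t_0,t_1]$ and zero elsewhere, and if $\dot z=(A+b(t)J)z$ on
$[t_0,t_1]$, then
\[
z(t_1)=e^{t_1A}\,S[b]\,e^{-t_0A}z(t_0).
\]
\end{lemma}

\begin{proof}
By \eqref{expA} the matrix $K(t):=e^{-tA}Je^{tA}$ has norm $1$ and trace $0$.
The function $\zeta:=e^{-tA}z$ solves $\dot\zeta=b(t)K(t)\zeta$, and Picard
iteration gives $\zeta(t_1)=S[b]\,\zeta(t_0)$ with
\[
S[b]:=\mathrm{id}+\sum_{k=1}^\infty\ \int_{s_1>\dots>s_k}
b(s_1)\cdots b(s_k)\,K(s_1)\cdots K(s_k)\,ds_1\cdots ds_k.
\]
The $k$-th term is a continuous function of $b\in L^1(\R)$, and its norm is at
most $\|b\|_1^k/k!$. So $S$ is defined and continuous on $L^1(\R)$ and
satisfies the stated bound. Liouville's formula gives $\det S[b]=1$ for
continuous $b$ with compact support, and such $b$ are dense.
\end{proof}

\subsection{The center of the spiral}

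If $w$ and $\tilde w$ solve \eqref{weq}, then $z:=w-\tilde w$ has the first
component $\nu(u-\tilde u)$ and solves
\begin{equation}\label{zeq}
\dot z=(A+b(t)J)z,\qquad
b(t):=\frac1\nu\int_0^1\partial_uN\bigl(t,\sigma u(t)+(1-\sigma)\tilde u(t)\bigr)
\,d\sigma.
\end{equation}
Here $\partial_uN=\partial_uq-2(e^u-1)$. If $|w|,|\tilde w|\le C\beta_\gamma$ on
$[-\gamma/2,T]$, then $u$ and $\tilde u$ are uniformly bounded there, and
\eqref{qest} implies that
\begin{equation}\label{best}
|b|\le C\,(e^t+|u|+|\tilde u|)\le C\beta_\gamma\quad\text{on }[-\gamma/2,T].
\end{equation}
By Lemma~\ref{apriori} this applies to $w=w_\gamma$ and $\tilde w=w_{\gamma'}$
with $\gamma'\ge\gamma$, because $\beta_{\gamma'}\le\beta_\gamma$. Since
$\int_{-\gamma/2}^T\beta_\gamma\,dt\le C$ and $|z(-\gamma/2)|\le C$,
Lemma~\ref{linear} and \eqref{expA} give
\[
|w_\gamma(t)-w_{\gamma'}(t)|\le Ce^{-t/2}e^{-\gamma/4},\qquad
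-\gamma/2\le t\le T,\quad\gamma'\ge\gamma.
\]
As $T$ is arbitrary, $w_\gamma$ converges for $\gamma\to\infty$, locally
uniformly on $\R$, to a solution $w_*$ of \eqref{weq}. Passing to the limit in
Lemma~\ref{apriori} we find that
\begin{equation}\label{wstar}
|w_*(t)|\le Ce^{t/2},\qquad t\le T.
\end{equation}

\subsection{Concluding the proof}

The difference $z_\gamma:=w_\gamma-w_*$ solves \eqref{zeq} with a coefficient
$b_\gamma$, and by \eqref{wstar} the estimate \eqref{best} holds for
$b_\gamma$. We cut the time interval at $-\gamma/4$ and define
\begin{align*}
b_\gamma^{\inn}(\tau)&:=b_\gamma(\tau-\gamma/2)
&&\text{for }0\le\tau\le\gamma/4,\\
b_\gamma^{\out}(t)&:=b_\gamma(t)
&&\text{for }-\gamma/4\le t\le T,
\end{align*}
both functions being zero elsewhere. We apply Lemma~\ref{linear} to
$z_\gamma(\cdot-\gamma/2)$ on $[0,\gamma/4]$ and then to $z_\gamma$ on
$[-\gamma/4,T]$. Each application contributes a factor $e^{\gamma A/4}$, and
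the result is the identity
\begin{equation}\label{product}
z_\gamma(T)=e^{TA}\,S[b_\gamma^{\out}]\;e^{\gamma A/2}\;
S[b_\gamma^{\inn}]\,z_\gamma(-\gamma/2).
\end{equation}

We claim that $b_\gamma^{\inn}$ and $b_\gamma^{\out}$ converge in $L^1(\R)$ as
$\gamma\to\infty$. On their supports we have $\tau-\gamma/2\le-\tau$ and
$t+\gamma/2\ge-t$, respectively. So \eqref{best} provides the integrable
majorants
\[
|b_\gamma^{\inn}(\tau)|\le C\,(e^{-\delta\tau}+e^{-\tau/2}),\quad\tau\ge0,
\qquad
|b_\gamma^{\out}(t)|\le C\,(e^{\delta t}+e^{t/2}),\quad t\le T.
\]
For fixed $\tau\ge0$ it follows from \eqref{innerlimit}, \eqref{wstar}, and
\eqref{qest} that
\[
b_\gamma^{\inn}(\tau)\to b^{\inn}(\tau)
:=-\frac2\nu\int_0^1\bigl(e^{\sigma u_{\iso}(\tau)}-1\bigr)\,d\sigma,
\]
and for fixed $t\le T$ it follows from $u_\gamma(t)\to u_*(t)$ that
\[
b_\gamma^{\out}(t)\to b^{\out}(t):=\frac1\nu\,\partial_uN(t,u_*(t)).
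\]
With these limits extended by zero, the claim holds by dominated convergence.

In addition, $z_\gamma(-\gamma/2)\to w_{\iso}(0)$ by \eqref{innerlimit} and
\eqref{wstar}. Since $S$ is continuous, \eqref{product} turns into
\[
z_\gamma(T)=\bigl(B+o(1)\bigr)\,e^{\gamma A/2}\bigl(\xi+o(1)\bigr),\qquad
B:=e^{TA}S[b^{\out}],\quad\xi:=S[b^{\inn}]\,w_{\iso}(0).
\]
The matrix $B$ is regular and $\xi\ne0$, because $\det S=1$ and
$w_{\iso}(0)\ne0$. In view of $|e^{\gamma A/2}|=e^{-\gamma/4}$ this is
\eqref{asym}, and Proposition~\ref{prop} is proved. \qed

\begin{remark}
The proof of Proposition~\ref{prop} uses no property of $P\in C^1(\R)$ other
than \eqref{Pest}. It therefore also covers the Wilson model
$\phi(\eta)=e^\eta-1-\eta$, $\eta>0$, which corresponds to $n=7/2$. The
restriction $n\le3$ enters only in Lemma~\ref{radius}, to produce a zero.
So \eqref{spiral} holds for the Wilson model as well, provided that its
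singular solution $y_*$ has a zero. We do not decide here whether it does.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT}
{\sc Binney, J., Tremaine, S.},
{\em Galactic Dynamics}, Princeton University Press, Princeton 1987.

\bibitem{BFPS}
{\sc Bizo\'n, P., Ficek, F., Pelinovsky, D.~E., Sobieszek, S.},
Ground state in the energy super-critical Gross-Pitaevskii equation with a
harmonic potential.
{\em Nonlinear Anal.}\ {\bf 210}, 112358 (2021).

\bibitem{BN}
{\sc Budd, C., Norbury, J.},
Semilinear elliptic equations and supercritical growth.
{\em J.\ Differential Equations} {\bf 68}, 169--197 (1987).

\bibitem{Cha}
{\sc Chandrasekhar, S.},
{\em An Introduction to the Study of Stellar Structure},
University of Chicago Press, Chicago 1939.

\bibitem{CL}
{\sc Coddington, E.~A., Levinson, N.},
{\em Theory of Ordinary Differential Equations}, McGraw-Hill, New York 1955.

\bibitem{HU}
{\sc Heinzle, J.~M., Uggla, C.},
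Newtonian stellar models.
{\em Ann.\ Physics} {\bf 308}, 18--61 (2003); arXiv:astro-ph/0211628.

\bibitem{JL}
{\sc Joseph, D.~D., Lundgren, T.~S.},
Quasilinear Dirichlet problems driven by positive sources.
{\em Arch.\ Rational Mech.\ Anal.}\ {\bf 49}, 241--269 (1973).

\bibitem{Lam}
{\sc Lam, K.~M.},
A turning point principle for liquid Lane-Emden stars.
Preprint, arXiv:2607.24530 (2026).

\bibitem{Mak}
{\sc Makino, T.},
On the spiral structure of the $(R,M)$-diagram for a stellar model of the
Tolman-Oppenheimer-Volkoff equation.
{\em Funkcial.\ Ekvac.}\ {\bf 43}, 471--489 (2000).

\bibitem{MP}
{\sc Merle, F., Peletier, L.~A.},
Positive solutions of elliptic equations involving supercritical growth.
{\em Proc.\ Roy.\ Soc.\ Edinburgh Sect.~A} {\bf 118}, 49--62 (1991).

\bibitem{Miy}
{\sc Miyamoto, Y.},
Classification of bifurcation diagrams for elliptic equations with exponential
growth in a ball.
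{\em Ann.\ Mat.\ Pura Appl.}\ {\bf 194}, 931--952 (2015).

\bibitem{RR13}
{\sc Ramming, T., Rein, G.},
Spherically symmetric equilibria for self-gravitating kinetic or fluid models
in the non-relativistic and relativistic case---A simple proof for finite
extension.
{\em SIAM J.\ Math.\ Anal.}\ {\bf 45}, 900--914 (2013).

\bibitem{RR17}
{\sc Ramming, T., Rein, G.},
Mass-radius spirals for steady state families of the Vlasov-Poisson system.
{\em Arch.\ Rational Mech.\ Anal.}\ {\bf 224}, 1127--1159 (2017);
arXiv:1602.06151.

\end{thebibliography}
\end{document}
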